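\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\csupp}{csupp}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\co}{\widetilde{\lambda}}

\begin{document}
\title[A short proof of the unitary branching law]{A short proof of the unitary Gan--Gross--Prasad branching law for general linear groups}
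\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be irreducible unitary representations of $\GL_{n+1}(F)$ and $\GL_n(F)$, where $F$ is a non-archimedean local field. Pattanayak proved that $\pi'$ is a quotient of $\pi$ exactly when the two are Gan--Gross--Prasad relevant, by specializing Chan's branching law for arbitrary irreducible representations. We give a short direct proof, complementary series included, from the classical theory of derivatives. Relevance amounts to two inclusions of Langlands multisegments. We prove that they are necessary by one induction on products of Speh representations. We prove that relevance is sufficient by an infinitesimal unramified deformation and a comparison of central characters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a non-archimedean local field $F$ of any characteristic. Write $G_n=\GL_n(F)$ and $\nu=|\det|_F$, and embed $G_n$ in $G_{n+1}$ by $g\mapsto\mathrm{diag}(g,1)$. The quotient branching problem asks for which irreducible representations $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$ the space $\Hom_{G_n}(\pi,\pi')$ is non-zero. Gan, Gross and Prasad \cite{GGP} conjectured the answer for representations of Arthur type. Gurevich \cite{Gur} proved one direction of their conjecture, and Chan \cite{Ch1} proved both. The answer for all unitary representations is due to Pattanayak \cite[Theorem 1.1]{Pat}. The purpose of this article is to give a simpler proof of that theorem.

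\subsection{Relevance for unitary representations}
For a unitary cuspidal representation $\rho$ and integers $u,v\ge1$, the unitary Speh representation $\pi_\rho(u,v)$ is $L(\fm_\rho(u,v))$ in the Langlands classification, where
\[
\fm_\rho(u,v)=\sum_{j=0}^{v-1}\nu^{\frac{v-1}{2}-j}\Bigl[-\frac{u-1}{2},\frac{u-1}{2}\Bigr]_\rho .
\]
Put $\tau(0)=\tau$, and $\tau(\alpha)=\nu^\alpha\tau\times\nu^{-\alpha}\tau$ for $0<\alpha<\frac12$. By Bernstein \cite{Ber} and Tadi\'c \cite{Tad}, the irreducible unitary representations are exactly the products
\begin{equation}\label{eq:tadic}
\pi=\prod_i\pi_{\rho_i}(u_i,v_i)(\alpha_i),\qquad 0\le\alpha_i<\tfrac12 .
\end{equation}
The terms of the product, which we call the \emph{factors} of $\pi$, are unique up to order.

\begin{definition}[Gan--Gross--Prasad relevance \cite{GGP,CC,Pat}]\label{def:rel}
Irreducible unitary representations $\pi$ and $\pi'$ are \emph{relevant} if some of the factors of $\pi$ can be matched bijectively with some of the factors of $\pi'$ in the following way. A matched factor $\pi_\rho(u,v)(\alpha)$ of $\pi$ has as its partner one of
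\[
\text{(R1)}\ \ \pi_\rho(u,v+1)(\alpha),\qquad
\text{(R2)}\ \ \pi_\rho(u,v-1)(\alpha),\qquad
\text{(R3)}\ \ \pi_\rho(u,v)(\tfrac12-\alpha),
\]
where (R3) requires $\alpha\neq0$; and (R4) every unmatched factor of $\pi$ or $\pi'$ has $v=1$.
\end{definition}

Let $\pi^-$ be the unitary representation obtained by replacing each $v_i$ in \eqref{eq:tadic} by $v_i-1$, so that the factors with $v_i=1$ disappear. If $\pi=L(\fm)$, we write $\pi^-=L(\fm^-)$.

\begin{theorem}[Unitary branching law]\label{thm:main}
Let $\pi=L(\fm)$ and $\pi'=L(\fn)$ be irreducible unitary representations of $G_{n+1}$ and $G_n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Hom_{G_n}(\pi,\pi')\neq0$;
\item[(b)] $\fm^-\subseteq\fn$ and $\fn^-\subseteq\fm$ as multisets of segments;
\item[(c)] $\pi$ and $\pi'$ are relevant.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (c) is Pattanayak's theorem. Condition (b) is a multisegment form of the alternating-sum inequalities by which Chen and Chen \cite[\S3.2]{CC} characterized relevance in their work on archimedean fields.

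\subsection{Earlier proofs}
The proof in \cite{Pat} rests on Chan's general branching law \cite{Ch2}, and shows that Chan's criterion reduces to Definition \ref{def:rel} for unitary representations. The reduction uses algorithms for derivatives, together with Gurevich's theorem on the quotients of products of quasi-Speh representations, which is proved in \cite{Gur} through quantum affine algebras. For Arthur type, the proof in \cite{Ch1} passes through other restriction models and requires the full faithfulness of the product with a Speh representation on a suitable category. In characteristic zero, Boisseau \cite{Boi} constructs non-zero maps for the relevant pairs without (R3) as residues of Rankin--Selberg integrals.

We use none of these results. Our inputs are the Bernstein--Zelevinsky theory, the classification \eqref{eq:tadic}, the highest derivative of a Speh representation, and the Whittaker model of a standard module. They are stated in Section \ref{sec:prelim}.

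\subsection{Outline of the proof}
As in \cite{GGP,Gur}, a non-zero map $\pi\to\pi'$ gives a non-zero map between derivatives of $\pi$ and $\pi'$. The difficulty is that these derivatives are reducible and need not be semisimple. We need only one fact about them: if a derivative of a suitably ordered product of Speh representations maps non-trivially to a costandard module, then all segments other than the top ones survive (Proposition \ref{prop:key}). This takes the place of Gurevich's theorem, and it follows from a short induction. It gives the inclusions (b) for segments centred on one side of $0$, and unitarity gives them on the other side. To pass from (b) to (c), we sort the Speh multisegments by size and match them in order.

For (c)$\Rightarrow$(a), the factors of type (R3) are handled by restricting functions to a closed orbit. What remains is a pair of the form $(\sigma\times\tau^-,\,\sigma^-\times\tau)$. Here one layer of the Bernstein--Zelevinsky filtration carries an evident map. After deforming $\sigma$ and $\sigma^-$ by the same unramified character, a non-zero multiple of that map extends to the whole representation (Proposition \ref{prop:deform}).

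\section{Notations and preliminaries}\label{sec:prelim}
Representations are smooth and complex, and $G_0$ is the trivial group. For a representation $X$ of $G_n$ we put $\deg X=n$ and denote its smooth dual by $X^\vee$. Parabolic induction $\times$ and the Jacquet functors $\Jac$ are normalized and taken along block upper triangular subgroups. A \emph{constituent} is an irreducible subquotient, and $\csupp$ denotes cuspidal support. We freely use Frobenius reciprocity, the geometric lemma \cite{BZ2}, and the direct sum decomposition of a representation of finite length according to cuspidal support.

\subsection{Segments and multisegments}
A segment is a set $\Delta=[a,b]_\rho=\{\nu^a\rho,\nu^{a+1}\rho,\dots,\nu^b\rho\}$, where $\rho$ is unitary cuspidal, $a,b\in\mathbb R$ and $b-a\in\mathbb Z_{\ge0}$. Its \emph{end} is $\nu^b\rho$ and its \emph{centre} is $c(\Delta)=\frac{a+b}2$. Put
\[
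\Delta^\vee=[-b,-a]_{\rho^\vee},\qquad \Delta^\dagger=[-b,-a]_\rho .
\]
A multisegment $\fm$ is a finite multiset of segments, written additively, and $\fm(\Delta)$ is the multiplicity of $\Delta$ in $\fm$. The operations $\vee$, $\dagger$ and twisting by $\nu^x$ are applied to each segment.

For $\rho$ unitary cuspidal and $x\in\mathbb R$, we call the integer $\lfloor x\rfloor$ the \emph{height} of $\nu^x\rho$. The height of a segment is that of its end. Two segments of equal height either have the same end or lie on different cuspidal lines. Consequently, a multisegment whose segments all have a given height is determined by its cuspidal support.

\subsection{Langlands classification}\label{sec:langlands}
We refer to \cite[\S9]{Zel} for the following. For $\Delta=[a,b]_\rho$, let $\St(\Delta)$ be the unique irreducible subrepresentation of $\nu^b\rho\times\nu^{b-1}\rho\times\dots\times\nu^a\rho$. Its non-zero Jacquet modules along maximal parabolic subgroups are the $\St([x,b]_\rho)\boxtimes\St([a,x-1]_\rho)$.

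Write $\fm=\Delta_1+\dots+\Delta_r$ so that, of two linked segments, the higher comes first. Any arrangement by non-increasing height will do. The \emph{standard} and \emph{costandard} modules
\[
\lambda(\fm)=\St(\Delta_1)\times\dots\times\St(\Delta_r),\qquad
\co(\fm)=\St(\Delta_r)\times\dots\times\St(\Delta_1)
\]
do not depend on the arrangement. By the Langlands classification, $\lambda(\fm)$ has a unique irreducible quotient $L(\fm)$, which is also the unique irreducible subrepresentation of $\co(\fm)$, and every irreducible representation is $L(\fm)$ for a unique $\fm$. If all segments of $\fm$ have the same height, then $\lambda(\fm)\cong\co(\fm)\cong L(\fm)$, and this representation is generic.

By Jacquet and Shalika \cite{JS}, a standard module embeds in the space of Whittaker functions. In particular,
\begin{equation}\label{eq:JS}
\text{every irreducible subrepresentation of $\lambda(\fm)$ is generic.}
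\end{equation}

\subsection{Gelfand--Kazhdan involution}
Let $\theta$ denote the twist of representations by $g\mapsto{}^tg^{-1}$. Then $\theta(X\times Y)\cong\theta Y\times\theta X$, and $\theta X\cong X^\vee$ for irreducible $X$ \cite[\S7]{BZ1}. Thus $X\mapsto\theta(X^\vee)$ is an exact contravariant functor that fixes irreducible representations and reverses products. Also $\theta\co(\fm)\cong\co(\fm^\vee)$ and $L(\fm)^\vee\cong L(\fm^\vee)$.

\subsection{Bernstein--Zelevinsky derivatives}
Let $\psi$ be a non-degenerate character of the upper unitriangular group $U_k\subseteq G_k$. The $k$-th derivative of a representation $X$ of $G_n$ is the representation
\[
X^{(k)}=(\Jac_{n-k,k}X)_{U_k,\psi}
\]
of $G_{n-k}$. This functor is exact and preserves finite length. The \emph{Leibniz rule} \cite[\S4]{BZ2} says that $(X\times Y)^{(k)}$ has a natural filtration with pieces $X^{(i)}\times Y^{(k-i)}$, in which $X\times Y^{(k)}$ is a quotient. The non-zero derivatives of $\St(\Delta)$ are the $\St(\Delta')$, where $\Delta'\subseteq\Delta$ is empty or has the same end as $\Delta$. We call such a $\Delta'$ a \emph{truncation} of $\Delta$. It follows that
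\begin{equation}\label{eq:trunc}
\text{$\lambda(\fm)^{(k)}$ is filtered by modules $\lambda(\fm')$, with $\fm'$ obtained by truncating the segments of $\fm$.}
\end{equation}
For $Y$ of finite length we put ${}^{(k)}Y=((Y^\vee)^{(k)})^\vee$. This functor is also exact, and ${}^{(k)}(X\times Y)$ is naturally filtered by the ${}^{(i)}X\times{}^{(k-i)}Y$.

\subsection{Speh representations}\label{sec:speh}
A \emph{Speh multisegment} has the form $\fm=T+\nu^{-1}T+\dots+\nu^{1-v}T$ with $v\geq1$. We call the segment $T$ its \emph{top}, and define the height of $\fm$ to be that of $T$. Put $S=L(\fm)$ and $S^\circ=L(\fm-T)$. For $d=\deg\St(T)$ we have
\begin{equation}\label{eq:highest}
S^{(d)}\cong S^\circ,\qquad S^{(k)}=0\ \text{ for }k>d;
\end{equation}
see \cite[Theorem 8.1]{Zel} with \cite[Theorem A.10]{Tad}, or \cite[Theorem 14]{LM}. For $k<d$, the end of $T$ lies in the cuspidal support of every constituent of $S^{(k)}$, by \eqref{eq:trunc}. Hence
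\begin{equation}\label{eq:speh}
\text{if the cuspidal support of some constituent of $S^{(k)}$ omits the end of $T$, then $S^{(k)}\cong S^\circ$.}
\end{equation}

Let $\pi=L(\fm)$ be unitary. By \eqref{eq:tadic}, $\fm$ is a sum of Speh multisegments $\nu^\gamma\fm_\rho(u,v)$ with $|\gamma|<\frac12$, which we call the \emph{strings} of $\pi$. A factor with $\alpha=0$ gives one string, and any other factor gives two, with $\gamma=\pm\alpha$. In particular $\fm^\dagger=\fm$. Being irreducible, $\pi$ is the product of the corresponding Speh representations in any order. Removing the tops of all strings from $\fm$ leaves $\nu^{-1/2}\fm^-$. So \eqref{eq:highest} and the Leibniz rule, applied to $\pi$ and $\pi^\vee$, give
\begin{equation}\label{eq:minus}
\pi^{(h)}\cong\nu^{-1/2}\pi^-,\qquad{}^{(h)}\pi\cong\nu^{1/2}\pi^-\qquad\text{for }h=\deg\pi-\deg\pi^- .
\end{equation}

\subsection{The Bernstein--Zelevinsky filtration}
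Let $\Gamma_k$ be the representation of $G_k$ compactly induced from the character $\psi^{-1}$ of $U_k$. By \cite[\S3.5]{BZ2}, a representation $X$ of $G_{n+1}$ has a natural filtration by $G_n$-subrepresentations
\begin{equation}\label{eq:BZ}
X=X_0\supseteq X_1\supseteq\dots\supseteq X_{n+1}=0,\qquad X_k/X_{k+1}\cong\nu^{1/2}X^{(k+1)}\times\Gamma_k .
\end{equation}
The following adjunction is well known; compare \cite{Pra,CS}.

\begin{lemma}\label{lem:adj}
Let $X$ be a representation of $G_{n-k}$ and $Y$ a representation of $G_n$ of finite length. Naturally in $X$ and $Y$,
\[
\Ext^i_{G_n}(X\times\Gamma_k,Y)\cong\Ext^i_{G_{n-k}}(X,{}^{(k)}Y)\qquad(i\ge0).
\]
\end{lemma}
\begin{proof}
For any representation $Z$ of $G_n$ we have $\Hom(X\times\Gamma_k,Z^\vee)\cong\Hom(X,(Z^{(k)})^\vee)$, since Frobenius reciprocity identifies both sides with the invariant pairings between $X\boxtimes\Gamma_k$ and $\Jac_{n-k,k}Z$. If $Z$ is projective, then $Z^\vee$ is injective. The left side is then exact in $X$, so $(Z^{(k)})^\vee$ is injective too. Now apply the isomorphism to a projective resolution of $Y^\vee$.
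\end{proof}

\section{Two lemmas on standard modules}
In this section and the next, all representations have finite length. A \emph{word} of $X$ is a sequence $(\rho_1,\dots,\rho_r)$ of cuspidal representations such that $\rho_1\boxtimes\dots\boxtimes\rho_r$ is a constituent of a Jacquet module of $X$. A cuspidal constituent is also a quotient, so this is equivalent to $\Hom(X,\rho_1\times\dots\times\rho_r)\ne0$. The only word of $\St(\Delta)$ lists $\Delta$ in decreasing order. By the geometric lemma, the words of a product are the shuffles of words of its terms.

The first lemma uses an extremal word, a device familiar from \cite{Lec,KR}.

\begin{lemma}\label{lem:word}
\begin{enumerate}
\item If $\Hom(\lambda(\fm),\co(\fs))\neq0$, then $\fm=\fs$.
\item For every $Y\ne0$ there is a multisegment $\fs$ with $\Hom(Y,\co(\fs))\neq0$ and $\Hom(Y^\vee,\co(\fs^\vee))\neq0$.
\end{enumerate}
\end{lemma}
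\begin{proof}
Order the cuspidal representations totally, with smaller heights first, and order words lexicographically. Arrange the segments of $\fm$ by increasing end, longer segments first when ends agree, and let $w(\fm)$ be the concatenation of their words. It is a word of $L(\fm)$, because $L(\fm)\subseteq\co(\fm)$. It determines $\fm$, whose segments are its maximal strictly decreasing runs.

Moreover, $w(\fm)$ is the smallest word of $\lambda(\fm)$ and of $\co(\fm)$. Indeed, the smallest shuffle begins with the smallest end. The other letters of a segment with that end are smaller than every end. So the smallest shuffle runs through a longest such segment before it starts another, and we continue by induction.

(1) The image of a non-zero map has both $L(\fm)$ and $L(\fs)$ as constituents. Hence $w(\fm)\le w(\fs)\le w(\fm)$.

(2) The smallest word of $Y$ is $w(\fs)$ for some constituent $L(\fs)$. Write $\fs=\Delta_1+\dots+\Delta_r$ in the above arrangement. A Jacquet module of $Y$ has the constituent $\St(\Delta_1)\boxtimes\dots\boxtimes\St(\Delta_r)$, and so it has an irreducible quotient $\xi_1\boxtimes\dots\boxtimes\xi_r$ with $\csupp\xi_i=\Delta_i$. Choose a word of each $\xi_i$. Their concatenation is a word of $Y$. It is at most $w(\fs)$, since the decreasing arrangement of $\Delta_i$ is the largest. By minimality each chosen word is decreasing, and so $\xi_i\cong\St(\Delta_i)$. Frobenius reciprocity gives $\Hom(Y,\co(\fs))\neq0$.

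Since $\theta(Y^\vee)$ has the same constituents as $Y$, it also maps non-trivially to $\co(\fs)$. Applying $\theta$ gives the second assertion.
\end{proof}

The second lemma expresses derivatives in terms of standard modules.

\begin{lemma}\label{lem:der}
Let $X$ and $B$ be representations of $G_{d+k}$ and $G_d$. Then $\Hom(X^{(k)},B)\neq0$ if and only if $\Hom(X,B\times\lambda(\fb))\neq0$ for some standard module $\lambda(\fb)$ of $G_k$.
\end{lemma}
\begin{proof}
The space of coinvariants $V=(\Jac_{d,k}X\otimes B^\vee)_{G_d}$ is a representation of $G_k$ of finite length, and
\[
\Hom(X^{(k)},B)\cong\Hom_{U_k}(V,\psi),\qquad \Hom(X,B\times\lambda(\fb))\cong\Hom_{G_k}(V,\lambda(\fb)).
\]
So we must show that $V$ has a generic constituent if and only if it maps non-trivially to a standard module. The ``if'' part is \eqref{eq:JS}.

Conversely, let $\xi$ be a generic constituent of $V$. List $\csupp\xi$ as $\rho_1,\dots,\rho_r$ by non-increasing height. Then $\rho_1\times\dots\times\rho_r$ is a standard module. By the Leibniz rule, $\xi$ is its only generic constituent, so $\xi$ embeds in it by \eqref{eq:JS}. Thus $(\rho_1,\dots,\rho_r)$ is a word of $\xi$, hence of $V$, and $\Hom(V,\rho_1\times\dots\times\rho_r)\neq0$.
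\end{proof}

\section{Derivatives of products of Speh representations}
We need the next proposition only for $p=0$; the extra parameter makes the induction work. As in \cite{Ch1}, we start from the highest cuspidal representations in the support.

\begin{proposition}\label{prop:key}
Let $\fm_1,\dots,\fm_r$ be Speh multisegments with tops $T_1,\dots,T_r$ and heights $M_1\ge\dots\ge M_r$, and put $S_i=L(\fm_i)$. Let $0\le p\le r$ be such that $M_i=M_1$ for all $i\le p$. If
\[
\Hom\bigl(S_1\times\dots\times S_p\times(S_{p+1}\times\dots\times S_r)^{(k)},\ \co(\fs)\bigr)\neq0,
\]
then $\fs\supseteq T_1+\dots+T_p+\sum_{i=1}^r(\fm_i-T_i)$.
\end{proposition}
\begin{proof}
We use induction on the degree of $X=S_1\times\dots\times S_r$, the case $r=0$ being trivial. Put $M=M_1$. The cuspidal support of $X$ has heights at most $M$, and it contains that of $\fs$. So $\fs=\fs'+\fa$, where the segments of $\fa$ have height $M$ and those of $\fs'$ have smaller height. Then
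\[
\co(\fs)\cong\co(\fs')\times L(\fa).
\]
It suffices to prove the following two inclusions.

\smallskip
\emph{Step 1: $\fa\supseteq T_1+\dots+T_p$.}
By Frobenius reciprocity and the geometric lemma, there is a non-zero map
\[
(B_1\times\dots\times B_p\times B)\boxtimes(A_1\times\dots\times A_p\times A)\longrightarrow\co(\fs')\boxtimes L(\fa),
\]
where $B_i\boxtimes A_i$ is a constituent of a Jacquet module of $S_i$, and $A$, $B$ are irreducible. Thus the generic representation $L(\fa)$ is a quotient of $A_1\times\dots\times A_p\times A$. Each $A_i$ is therefore generic, so $B_i$ is a constituent of a derivative of $S_i$. The cuspidal support of $B_i$ lies in that of $\fs'$, and so has no element of height $M$. By \eqref{eq:speh}, $B_i\cong S_i^\circ$, whence $\csupp A_i=T_i$.

The Gelfand--Kazhdan involution turns our surjection into an embedding of $L(\fa)$ in $A\times A_p\times\dots\times A_1$. Hence a word of $A$ is an initial part of a word of $L(\fa)$. It follows that $\csupp A$ is the support of a multisegment $\fa'$ obtained by truncating the segments of $\fa$. Now $\fa$ and $\fa'+T_1+\dots+T_p$ have the same cuspidal support, and all their segments have height $M$. So they are equal.

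\smallskip
\emph{Step 2: $\fs'\supseteq\sum_{i=1}^r(\fm_i-T_i)$.}
The source of the given map is a quotient of $X^{(k)}$. By Lemma \ref{lem:der}, there is a non-zero map
\[
X\longrightarrow\co(\fs')\times L(\fa)\times\lambda(\fb)
\]
for some $\fb$. By cuspidal support, the segments of $\fb$ have height at most $M$. Therefore $L(\fa)\times\lambda(\fb)$ is itself a standard module, namely $\lambda(\fa+\fb)$. The other direction of Lemma \ref{lem:der} now gives $\Hom(X^{(k')},\co(\fs'))\neq0$ for some $k'$.

Let $q\geq1$ be the number of $i$ with $M_i=M$. By the Leibniz rule, some
\[
S_1^{(k_1)}\times\dots\times S_q^{(k_q)}\times(S_{q+1}\times\dots\times S_r)^{(k'')}
\]
maps non-trivially to $\co(\fs')$. The support of $\fs'$ has no element of height $M$, so \eqref{eq:speh} gives $S_i^{(k_i)}\cong S_i^\circ$ for $i\le q$. For these $i$, the multisegment $\fm_i-T_i$ is empty or is a Speh multisegment of height $M-1$, while $M_i\le M-1$ for $i>q$. After the empty multisegments are discarded, the induction hypothesis applies to
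\[
S_1^\circ\times\dots\times S_q^\circ\times(S_{q+1}\times\dots\times S_r)^{(k'')} .
\]
It shows that $\fs'$ contains $\sum_{i\le q}(\fm_i-T_i)+\sum_{i>q}(\fm_i-T_i)$, as required.
\end{proof}

\begin{corollary}\label{cor:key}
Let $\pi=L(\fm)$ be unitary, and suppose that $\Hom(\pi^{(k)},\co(\fs))\neq0$. Then
\[
\fs\supseteq\nu^{-1/2}\fm^-,\qquad\text{and}\qquad\fs(\Delta)\le\fm(\Delta)\ \text{ whenever }c(\Delta)\le0 .
\]
\end{corollary}
\begin{proof}
Put $\fm^\circ=\nu^{-1/2}\fm^-$, so that $\fm-\fm^\circ$ consists of the tops of the strings of $\pi$. Arrange the strings by non-increasing height. Proposition \ref{prop:key} with $p=0$ gives $\fs\supseteq\fm^\circ$.

Fix $\Delta$ with $c(\Delta)\le0$. For a multisegment $\fb$, let $\kappa(\fb)$ count the segments of $\fb$ that contain $\Delta$ and have the same end. Since $\pi$ is a quotient of $\lambda(\fm)$, \eqref{eq:trunc} and Lemma \ref{lem:word}(1) show that $\fs$ is obtained by truncating the segments of $\fm$. Hence $\kappa(\fs)\le\kappa(\fm)$, and
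\[
(\fs-\fm^\circ)(\Delta)\le\kappa(\fs-\fm^\circ)\le\kappa(\fm-\fm^\circ)=(\fm-\fm^\circ)(\Delta).
\]
For the last equality, note that a segment other than $\Delta$ counted by $\kappa$ has centre at most $-\frac12$, whereas the top of a string has centre $\gamma+\frac{v-1}2>-\frac12$.
\end{proof}

\section{Construction of quotients}
We give two ways of producing quotients of a restriction. The first is standard Mackey theory.

\begin{lemma}\label{lem:closed}
Let $X$ be a representation of $G_{m+1}$ with a $G_m$-quotient $X'$, and let $\xi$ be a representation of $G_d$. There are $G_{m+d}$-equivariant surjections
\[
\xi\times X\longrightarrow\nu^{1/2}\xi\times X',\qquad X\times\xi\longrightarrow X'\times\nu^{-1/2}\xi .
\]
\end{lemma}
\begin{proof}
The parabolic subgroup $P$ of type $(d,m+1)$ meets $G_{m+d}$ in the parabolic subgroup $Q$ of type $(d,m)$. As $Q\backslash G_{m+d}$ is compact, it is closed in $P\backslash G_{m+d+1}$. On the Levi subgroup $G_d\times G_m$ of $Q$, the modulus characters satisfy $\delta_P^{1/2}\delta_Q^{-1/2}=\nu^{1/2}\boxtimes1$. So restriction of functions to $G_{m+d}$ maps $\xi\times X$ onto $\nu^{1/2}\xi\times(X|_{G_m})$, which gives the first surjection. The second follows from the first by applying $\theta$, which commutes with restriction.
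\end{proof}

In characteristic zero, the next proposition is contained in Boisseau's local theorem \cite{Boi}, whose proof also deforms the pair by unramified characters. We use an infinitesimal deformation, and a central character takes the place of the zeta integrals.

\begin{proposition}\label{prop:deform}
Let $\sigma$ and $\tau$ be irreducible unitary representations with $\deg(\sigma\times\tau^-)=n+1$ and $\deg(\sigma^-\times\tau)=n$. Then
\[
\Hom_{G_n}(\sigma\times\tau^-,\ \sigma^-\times\tau)\neq0 .
\]
\end{proposition}
\begin{proof}
Put $h=\deg\sigma-\deg\sigma^-$, so that $\deg\tau-\deg\tau^-=h-1$ and $h\geq1$. For $N\ge1$ let $E=\mathbb C[t]/(t-1)^N$. For a representation $X$, let $X_E$ be the space $X\otimes E$ with $g$ acting by $g\otimes t^{\mathrm{val}(\det g)}$. Then $t$ is an automorphism of $X_E$, and $X\mapsto X_E$ is exact and commutes with both kinds of derivative. Put
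\[
\Pi=\sigma_E\times\tau^-,\qquad\Pi'=(\sigma^-)_E\times\tau .
\]
These have finite filtrations with all pieces isomorphic to $\sigma\times\tau^-$ and $\sigma^-\times\tau$ respectively. So it suffices to show that $\Hom_{G_n}(\Pi,\Pi')\neq0$ for one value of $N$.

\smallskip
\emph{Step 1: a map on one layer.}
By \eqref{eq:BZ} and the Leibniz rule, $\Pi|_{G_n}$ has a $t$-stable filtration with pieces
\[
W_{i,j}=\nu^{1/2}\bigl((\sigma^{(i)})_E\times(\tau^-)^{(j)}\bigr)\times\Gamma_{i+j-1}\qquad(i+j\ge1).
\]
The pieces above $W_{h,0}$ have $i+j\le h$, and hence $i<h$. So some quotient $V$ of $\Pi|_{G_n}$ lies in a $t$-equivariant exact sequence
\[
0\longrightarrow W_{h,0}\longrightarrow V\longrightarrow W\longrightarrow0,
\]
where $W$ is filtered by pieces $W_{i,j}$ with $i<h$. By \eqref{eq:minus},
\[
W_{h,0}\cong(\sigma^-)_E\times({}^{(h-1)}\tau\times\Gamma_{h-1}).
\]
Lemma \ref{lem:adj} gives a non-zero map ${}^{(h-1)}\tau\times\Gamma_{h-1}\to\tau$, which is onto because $\tau$ is irreducible. Inducing it, we obtain a surjection $f\colon W_{h,0}\to\Pi'$ that commutes with $t$.

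\smallskip
\emph{Step 2: the obstruction to extending it.}
Let $t_1$ and $t_2$ denote the actions of $t$ on a $\Hom$ or $\Ext$ space through the first and second argument. We claim that $\Ext^1_{G_n}(W,\Pi')$ is killed by a polynomial $\Phi(t_1,t_2)$ that is independent of $N$ and satisfies $\Phi(t,t)\neq0$ in $\mathbb C[t]$.

Let $i<h$. By Lemma \ref{lem:adj},
\[
\Ext^1(W_{i,j},\Pi')\cong\Ext^1\bigl(\nu^{1/2}((\sigma^{(i)})_E\times(\tau^-)^{(j)}),\ {}^{(i+j-1)}\Pi'\bigr).
\]
The two arguments on the right have finite $t$-stable filtrations with pieces $A_E\times B$ and $A'_E\times B'$ respectively. Here $A,B,A',B'$ are irreducible, the lists of pieces do not depend on $N$, and
\[
a:=\deg A=\deg\sigma-i>\deg\sigma^-\ge\deg A'=:a' .
\]
A uniformizer of $F$, viewed as a scalar matrix, acts on these two pieces by $zt^a$ and $z't^{a'}$, with $z,z'\in\mathbb C^\times$ independent of $N$. A central element acts on an $\Ext$ space in the same way through either argument. Hence $zt_1^a-z't_2^{a'}$ kills $\Ext^1(A_E\times B,A'_E\times B')$. Let $\Phi$ be the product of these binomials over all $(i,j)$ and all pairs of pieces. By the long exact sequences, $\Phi$ kills $\Ext^1_{G_n}(W,\Pi')$. Since $a\neq a'$ in each binomial, $\Phi(t,t)\neq0$.

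\smallskip
\emph{Step 3: conclusion.}
The exact sequence
\[
\Hom_{G_n}(V,\Pi')\longrightarrow\Hom_{G_n}(W_{h,0},\Pi')\longrightarrow\Ext^1_{G_n}(W,\Pi')
\]
is $\mathbb C[t_1,t_2]$-linear. So $\Phi(t_1,t_2)f=\Phi(t,t)\circ f$ extends to $V$. Take $N>\deg\Phi(t,t)$. Then $\Phi(t,t)$ is non-zero in $E$, and hence acts non-trivially on $\Pi'$. As $f$ is onto, the extension is non-zero. Composing it with $\Pi\to V$ completes the proof.
\end{proof}

\section{The unitary branching law}
We now prove Theorem \ref{thm:main} in the order (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a).

\subsection{A quotient forces the two inclusions}
\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
By \eqref{eq:BZ} and Lemma \ref{lem:adj}, there is a non-zero map $\nu^{1/2}\pi^{(k+1)}\to{}^{(k)}\pi'$ for some $k$. Let $Y$ be its image. Then $\nu^{-1/2}Y$ is a quotient of $\pi^{(k+1)}$, and $Y^\vee$ is a quotient of $(\pi'^\vee)^{(k)}$. Lemma \ref{lem:word}(2) gives a multisegment $\fs$ with
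\[
\Hom\bigl(\pi^{(k+1)},\co(\nu^{-1/2}\fs)\bigr)\neq0,\qquad\Hom\bigl((\pi'^\vee)^{(k)},\co(\fs^\vee)\bigr)\neq0 .
\]
Apply Corollary \ref{cor:key} to $\pi$ and to $\pi'^\vee=L(\fn^\vee)$. Its first assertion gives $\fs\supseteq\fm^-$ and $\fs\supseteq\nu^{1/2}\fn^-$. With its second assertion, we obtain
\begin{align*}
\fm^-(\Delta)&\le\fs(\Delta)\le\fn(\Delta)&&\text{if }c(\Delta)\ge0,\\
\fn^-(\Delta)&\le\fs(\nu^{1/2}\Delta)\le\fm(\Delta)&&\text{if }c(\Delta)\le0 .
\end{align*}
As in \cite{Pat}, we now use the involution $\dagger$. It fixes $\fm$, $\fn$, $\fm^-$ and $\fn^-$, and changes the sign of $c(\Delta)$. So $\fm^-(\Delta)\le\fn(\Delta)$ and $\fn^-(\Delta)\le\fm(\Delta)$ for every $\Delta$.
\end{proof}

\subsection{The inclusions give relevance}
\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Fix $\rho$, $u$ and a coset $x\in\mathbb R/\mathbb Z$. Identify a string $\nu^\gamma\fm_\rho(u,v)$ with the set $P$ of centres of its segments. This is an arithmetic progression with difference $1$, length $v$ and midpoint $\gamma$. Let $P^-$ be the progression with the same midpoint and length $v-1$, and put $\emptyset^-=\emptyset$.

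Two strings in the same coset are nested, because their midpoints differ by less than $1$. List the strings of $\pi$ in $x$, and those of $\pi'$ in $x+\frac12$, with multiplicity, as
\[
P_1\supseteq P_2\supseteq\cdots,\qquad Q_1\supseteq Q_2\supseteq\cdots,
\]
and continue both lists by empty sets. Among the segments $\nu^y[-\frac{u-1}2,\frac{u-1}2]_\rho$ with $y\in x+\frac12$, those of multiplicity at least $k$ in $\fn$ are the ones with $y\in Q_k$. Those of multiplicity at least $k$ in $\fm^-$ are the ones with $y\in P_k^-$. The same holds with $\pi$ and $\pi'$ exchanged. So (b) gives
\[
P_k^-\subseteq Q_k,\qquad Q_k^-\subseteq P_k\qquad\text{for all }k.
\]

If $P_k$ and $Q_k$ both have at most one element, leave them unmatched. Otherwise both are non-empty, and we match them. In that case their first terms differ by $\pm\frac12$, and so do their last terms. This follows from the two inclusions if both have at least two elements. If one has a single element, it follows from $Q_k=P_k^-$ or $P_k=Q_k^-$. Thus, if $P_k$ has length and midpoint $(v,\gamma)$, those of $Q_k$ are
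\begin{equation}\label{eq:types}
(v',\gamma')=(v+1,\gamma),\quad(v-1,\gamma)\quad\text{or}\quad(v,\gamma\pm\tfrac12).
\end{equation}

It remains to pass from strings to factors. The involution $\dagger$ carries the two lists for $x$ to the two lists for $-x$ and preserves the index $k$. If $x=-x$, all midpoints are $0$ and each string is a factor. If $x\neq-x$, all midpoints are non-zero, and the $k$-th strings for $x$ and $-x$ together form one factor. We have therefore matched factors, with $\alpha=|\gamma|$ on one side and $|\gamma'|$ on the other. In the last case of \eqref{eq:types}, $\gamma$ and $\gamma'$ have opposite signs, so $|\gamma'|=\frac12-\alpha$. Hence the three cases are (R1), (R2) and (R3), and the unmatched factors satisfy (R4).
\end{proof}

\subsection{Relevance gives a quotient}
\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Let $\sigma$ be the product of the factors of $\pi$ that are unmatched or matched by (R2). Let $\tau$ be the product of the factors of $\pi'$ that are unmatched or matched by (R1). Put $\xi_\pm=\prod\nu^{\pm\alpha}\pi_\rho(u,v)$, the product being over the factors $\pi_\rho(u,v)(\alpha)$ of $\pi$ matched by (R3). Since $\pi$ and $\pi'$ are irreducible, we may order their terms as
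\[
\pi\cong\xi_-\times(\sigma\times\tau^-)\times\xi_+,\qquad
\pi'\cong\nu^{1/2}\xi_-\times(\sigma^-\times\tau)\times\nu^{-1/2}\xi_+ .
\]
The degrees of the two middle terms differ by one. By Proposition \ref{prop:deform}, the irreducible representation $\sigma^-\times\tau$ is a quotient of the restriction of $\sigma\times\tau^-$. Applying both parts of Lemma \ref{lem:closed}, we conclude that $\pi'$ is a quotient of $\pi|_{G_n}$.
\end{proof}

\begin{remark}
Chan's theorem \cite[Theorem 4.1]{Ch2} says that (a) holds exactly for his generalized GGP relevant pairs. Combined with it, Theorem \ref{thm:main} recovers the agreement of the two notions of relevance for unitary representations of $G_{n+1}$ and $G_n$, from which \cite{Pat} deduces the branching law. The algorithm of \cite{Pat} for non-unitary pairs is a separate result and is not treated here.
\end{remark}

\begin{thebibliography}{GGP}
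\bibitem[Ber]{Ber} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-Archimedean case)}, Lie Group Representations II, Lecture Notes in Math. 1041, Springer, 1984, 50--102.
\bibitem[BZ1]{BZ1} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.
\bibitem[BZ2]{BZ2} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.
\bibitem[Boi]{Boi} P. Boisseau, \emph{Residues of Rankin--Selberg Zeta integrals and the split non-tempered Gan--Gross--Prasad conjectures}, arXiv:2511.21798.
\bibitem[Ch1]{Ch1} K. Y. Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. \textbf{783} (2022), 49--94.
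\bibitem[Ch2]{Ch2} K. Y. Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I: generalized Gan--Gross--Prasad relevant pairs}, arXiv:2212.05919.
\bibitem[CS]{CS} K. Y. Chan and G. Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. \textbf{170} (2021), 2237--2261.
\bibitem[CC]{CC} C. Chen and R. Chen, \emph{Non-tempered Gan--Gross--Prasad conjecture for Archimedean general linear groups}, arXiv:2507.04355.
\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. \textbf{156} (2020), 2298--2367.
\bibitem[Gur]{Gur} M. Gurevich, \emph{On restriction of unitarizable representations of general linear groups and the non-generic local Gan--Gross--Prasad conjecture}, J. Eur. Math. Soc. \textbf{24} (2022), 265--302.
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. \textbf{109} (1983), 107--120.
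\bibitem[KR]{KR} A. Kleshchev and A. Ram, \emph{Representations of Khovanov--Lauda--Rouquier algebras and combinatorics of Lyndon words}, Math. Ann. \textbf{349} (2011), 943--975.
\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. \textbf{136} (2014), 111--142.
\bibitem[Lec]{Lec} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. \textbf{246} (2004), 691--732.
\bibitem[Pat]{Pat} B. Pattanayak, \emph{Quotient branching laws and unitary Gan--Gross--Prasad relevance for general linear groups}, with an appendix by M. Gurevich, arXiv:2512.11696.
\bibitem[Pra]{Pra} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.
\bibitem[Tad]{Tad} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.
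\bibitem[Zel]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.
\end{thebibliography}
\end{document}
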